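# A short proof of monotonicity in epigraphs bounded from below

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beuvin, Farina and Sciunzi proved that positive Dirichlet solutions of $-\Delta u=f(u)$, with $f(0)\ge0$, increase in the vertical direction in a large class of epigraphs bounded from below. We give a short proof based on two integrations by parts and Jensen's inequality. The moving plane advances by an explicit step, and no limiting solutions, Harnack inequality or boundary estimates are needed. The proof also removes every regularity assumption on the epigraph.

## 1. Introduction

Write $x=(x',x_N)\in\mathbb R^N$, $N\ge2$. We consider

$$
-\Delta u=f(u)\ \text{ in }\Omega,\qquad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{1}
$$

A *solution* is a function $u\in C(\overline\Omega)$ satisfying (1), with the equation understood in the sense of distributions. By interior regularity, $u\in C^1(\Omega)$ for every $f$ considered here, and $u\in C^2(\Omega)$ if $f$ is locally Lipschitz. A *strip* is a set $\Omega\cap\{x_N<T\}$.

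### Previous results

Monotonicity in $x_N$ was proved for smooth coercive epigraphs by Esteban and Lions [EL]. For half-spaces with $f(0)\ge0$ it is due to Dancer [D], Berestycki, Caffarelli and Nirenberg [BCN1], and Farina [F], under various assumptions on $f$ and $u$. Results for special nonlinearities in other epigraphs appear in [BCN2, GMS, J].

For general $f$ in non-coercive epigraphs, the best results I know are those of Beuvin, Farina and Sciunzi [BFS, Theorems 1.1–1.3]. Let $\Omega=\{x_N>g(x')\}$, with $g$ uniformly continuous and bounded from below, and let $u\in H^1_{\rm loc}(\overline\Omega)$ be a solution. They prove that $\partial_Nu>0$ in each of three cases.

1. $f$ is locally Lipschitz, $\liminf_{t\to0^+}f(t)/t>0$, and $u$ is uniformly continuous on strips.
2. $f$ is locally Lipschitz, $f(0)\ge0$, $u$ is bounded on strips, and $\Omega$ satisfies a uniform exterior cone condition.
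3. $f$ is globally Lipschitz, $f(0)\ge0$, $u$ grows at most exponentially on strips, and $\Omega$ satisfies a uniform exterior cone condition.

In [BFS, Theorems 5.1 and 5.2], uniform continuity of $g$ is relaxed to a compactness property of its translates.

Their proof, the only one I know in this generality, first establishes comparison principles in unbounded sets of small section. It then passes to the limit along translates of the domain and of the solution. In case 1, a sliding argument shows that the limit is nonzero. In cases 2 and 3, the solution and the nonlinearity are rescaled, and compactness comes from Harnack's inequality and uniform boundary Hölder estimates.

### What is new

We assume only that $\Omega$ is a nonempty open set with

$$
\Omega\subset\{x_N>0\},\qquad \Omega+te_N\subset\Omega\quad\text{for all }t\ge0. \tag{2}
$$

After a translation, every continuous epigraph bounded from below satisfies (2).

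**Theorem 1.** *Let $\Omega$ satisfy (2), let $f(0)\ge0$, and let $u$ solve (1). Assume one of the following.*

- *(a) $f$ is locally Lipschitz on $[0,\infty)$ and $u$ is bounded on each strip.*
- *(b) $f$ is globally Lipschitz on $[0,\infty)$ and $u\le Ce^{b|x|}$ on each strip, with $C$ and $b$ depending on the strip.*

*Then $\partial_Nu>0$ in $\Omega$.*

Cases 2 and 3 are contained in (a) and (b). Case 1 is also contained in (a). Its hypothesis on $f$ forces $f(0)\ge0$. To bound $u$ on the strip of height $T$, choose $\delta>0$ such that $|u(x)-u(y)|\le1$ there whenever $|x-y|\le\delta$. Descending vertically to $\partial\Omega$ then gives $u\le1+T/\delta$. Similarly, a bounded gradient gives $u\le T\|\nabla u\|_\infty$.

Thus Theorem 1 contains Theorems 1.1–1.3, 1.8, 1.9, 5.1, 5.2 and Corollaries 1.4–1.6 of [BFS]. It dispenses with uniform continuity of $g$, compactness of its translates, the cone condition and the $H^1$ hypothesis. The two remaining monotonicity theorems of [BFS] allow $f(0)<0$ in special situations. They are recovered in a few lines in Section 4.

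The framework is the moving plane method of Alexandrov, Serrin and Gidas–Ni–Nirenberg [GNN]. The tools are classical: exponential weights as in Shnol' and Agmon [A], Moser's logarithmic test function [M], and Kato's inequality [K]. The forms needed here are proved below. The new ingredient is the way the plane is advanced. If a step of length $\varepsilon$ fails, we construct a probability measure for which the relative gap between $u$ and its reflection has mean $O(\varepsilon)$, while its logarithm has bounded mean. For small $\varepsilon$ this contradicts Jensen's inequality.

The only results of elliptic theory that we quote are interior regularity, the strong maximum principle and Hopf's lemma in a ball [GT].

### Notation

We write $\|\cdot\|$ for the $L^2$ norm. The space $\mathrm{Lip}_c(D)$ consists of Lipschitz functions with compact support in the open set $D$, extended by zero. For locally Lipschitz $h$, the inequality $-\Delta h\ge F$ in $D$ means that $\int\nabla h\cdot\nabla\xi\ge\int F\xi$ for all $0\le\xi\in\mathrm{Lip}_c(D)$, and likewise for $\le$. By mollification, this agrees with the distributional meaning.

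## 2. Two integrations by parts

Throughout, $L,b\ge0$.

**Lemma 2.** *Let $A$ be a nonempty open set. Let $v\in C(\overline A)\cap C^1(A)$ vanish on $\partial A$ and satisfy*

$$0<v\le Ce^{b|x|},\qquad -\Delta v\le Lv\qquad\text{in }A.$$

*Then for every $K>\sqrt{L+b^2}$ there is $\phi\in\mathrm{Lip}_c(A)$ with $\|\phi\|=1$ and $\|\nabla\phi\|\le K$.*

*Proof.* Choose $a>b$ with $L+a^2<K^2$. Then $I=\int_Ae^{-2a|x|}v^2$ is finite and positive. For $\tau>0$ put $\eta=(e^{-a|x|}-\tau)^+$ and $z=(v-\tau)^+$. Both $\eta z$ and $\eta^2z$ belong to $\mathrm{Lip}_c(A)$, and

$$
\|\nabla(\eta z)\|^2=\int_A\nabla v\cdot\nabla(\eta^2z)+\int_Az^2|\nabla\eta|^2\le(L+a^2)I .
$$

As $\tau\downarrow0$, $\|\eta z\|^2\to I$. Take $\phi=\eta z/\|\eta z\|$ with $\tau$ small. ∎

**Lemma 3.** *Let $\psi\in\mathrm{Lip}_c(\mathbb R^N)$ with $\|\psi\|=1$, and let $E\ge(4\|\nabla\psi\|^2+2L)^{1/2}$. Suppose that $h$ is positive and locally Lipschitz, with $-\Delta h\ge-Lh$, in an open set containing $\operatorname{supp}\psi-se_N$ for all $s\in[0,t]$. Then*

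$$
\int\left|\log\frac{h(x)}{h(x-te_N)}\right|\psi(x)^2\,dx\le Et .
$$

*Proof.* For $s\in[0,t]$ put $h_s(x)=h(x-se_N)$ and $G_s=\nabla\log h_s$. Testing $-\Delta h_s\ge-Lh_s$ with $\psi^2/h_s$ gives

$$
\int|G_s|^2\psi^2\le2\int\psi\,G_s\cdot\nabla\psi+L\le\frac12\int|G_s|^2\psi^2+2\|\nabla\psi\|^2+L .
$$

Hence $\int|G_s|^2\psi^2\le E^2$, and $\int|G_s|\psi^2\le E$ by Cauchy–Schwarz. Finally, $|\log h_0-\log h_t|\le\int_0^t|G_s|\,ds$ almost everywhere on $\operatorname{supp}\psi$. Multiply by $\psi^2$ and integrate. ∎

## 3. Proof of Theorem 1

Extend $u$ by zero to a continuous function on $\mathbb R^N$. For $\lambda\ge0$ put

$$
u_\lambda(x)=u(x',2\lambda-x_N),\qquad A_\lambda=\{x:\ x_N<\lambda,\ u(x)>u_\lambda(x)\}.
$$

Each $A_\lambda$ is an open subset of $\Omega$, and $A_0=\emptyset$. We shall show that every $A_\lambda$ is empty.

Fix $T>0$. Under either (a) or (b), there are $C,b,L\ge0$ such that $u\le Ce^{b|x|}$ on $\{x_N\le4T\}$ and $f$ is $L$-Lipschitz on the set of values that $u$ takes there. This set contains $0$. Put

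$$
K=\sqrt{L+b^2+1},\qquad E=17K,\qquad \varepsilon_0=\frac{e^{-2ET}}{2E}.
$$

**Proposition 4.** *If $0\le\lambda<\mu\le T$, $\mu-\lambda<\varepsilon_0$ and $A_\lambda=\emptyset$, then $A_\mu=\emptyset$.*

*Proof.* Put $\varepsilon=\mu-\lambda$ and suppose that $A_\mu\ne\emptyset$.

**Step 1: a test function.** By (2), the reflection of $A_\mu$ in $\{x_N=\mu\}$ lies in $\Omega$. So $v=u-u_\mu$ satisfies

$$0<v\le u,\qquad -\Delta v=f(u)-f(u_\mu)\le Lv\qquad\text{in }A_\mu,$$

and $v=0$ on $\partial A_\mu$. Lemma 2 gives $\phi\in\mathrm{Lip}_c(A_\mu)$ with $\|\phi\|=1$ and $\|\nabla\phi\|\le K$.

We cut $\phi$ off so that its support lies below height $\lambda$. Since $\phi=0$ for $x_N\ge\mu$, the one-dimensional Poincaré inequality gives

$$\|\phi\|_{L^2(\{x_N>\mu-3\varepsilon\})}\le3\varepsilon K.$$

Let $\chi(x_N)$ equal $1$ for $x_N\le\mu-3\varepsilon$, equal $0$ for $x_N\ge\mu-2\varepsilon$, and be affine in between. Then

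$$
\|\chi\phi\|\ge1-3\varepsilon K\ge\tfrac12,\qquad \|\nabla(\chi\phi)\|\le K+\varepsilon^{-1}\cdot3\varepsilon K=4K .
$$

Thus $\psi=\chi\phi/\|\chi\phi\|$ satisfies $\|\psi\|=1$ and $4\|\nabla\psi\|^2+2L\le258K^2\le E^2$. Its support $S$ is a nonempty compact subset of $A_\mu\cap\{0<x_N<\lambda\}$. (For $\lambda=0$ this is already a contradiction.) Set

$$\sigma=\min_S\,(u-u_\mu)>0 .$$

**Step 2: two supersolutions.** On the open set $D=\{-2T<x_N<\lambda,\ u_\lambda>0\}$ define

$$
h=u_\lambda,\qquad k=u_\lambda-(u-\sigma)^+ .
$$

The set $D$ contains $S-se_N$ for all $s\in[0,2T]$. Indeed, for $x\in S$, the reflection of $x-se_N$ in $\{x_N=\lambda\}$ lies vertically above $x$, hence in $\Omega$.

Both $h$ and $k$ are locally Lipschitz in $D$, because $(u-\sigma)^+$ vanishes near $\partial\Omega$. Since $A_\lambda=\emptyset$, we have $u\le h$ in $D$, and so $k\ge\min(h,\sigma)>0$. We claim that

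$$
-\Delta h\ge-Lh,\qquad-\Delta k\ge-Lk\qquad\text{in }D. \tag{3}
$$

The first inequality holds because $-\Delta h=f(h)\ge f(0)-Lh\ge-Lh$.

For the second, take $0\le\xi\in\mathrm{Lip}_c(D)$ and put $\theta=\min\{1,(u-\sigma)^+/\tau\}$ with $\tau>0$. Test (1) with $\xi\theta\in\mathrm{Lip}_c(\Omega)$, drop the nonnegative term $\int\xi\,\nabla u\cdot\nabla\theta$, and let $\tau\downarrow0$. This gives Kato's inequality $-\Delta(u-\sigma)^+\le f(u)\mathbf 1_{\{u>\sigma\}}$. Hence

$$-\Delta k\ge f(h)-f(u)\mathbf 1_{\{u>\sigma\}}\qquad\text{in }D.$$

Where $u\le\sigma$, the right side is $f(h)\ge-Lh=-Lk$. Where $u>\sigma$, it is at least $-L(h-u)\ge-Lk$. This proves (3).

**Step 3: Jensen's inequality.** We estimate $k/h$ in two ways, using the probability measure $\psi^2dx$.

For $x\in S$, the point $x-Te_N$ has negative height. There $u=0$, and so $k=h$. Therefore Lemma 3, applied to $k$ and to $h$ with $t=T$, gives

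$$
\int\log\frac kh\;\psi^2=\int\left(\log\frac{k(x)}{k(x-Te_N)}-\log\frac{h(x)}{h(x-Te_N)}\right)\psi^2\,dx\ \ge\ -2ET. \tag{4}
$$

On the other hand, for $x\in S$ we have $u(x)-\sigma\ge u_\mu(x)=h(x-2\varepsilon e_N)$. Since $1-r\le-\log r$ for $r>0$,

$$
\frac{k(x)}{h(x)}\le1-\frac{h(x-2\varepsilon e_N)}{h(x)}\le\log\frac{h(x)}{h(x-2\varepsilon e_N)} .
$$

Lemma 3, applied to $h$ with $t=2\varepsilon\le2T$, gives

$$
\int\frac kh\;\psi^2\le2E\varepsilon. \tag{5}
$$

By (4), Jensen's inequality and (5),

$$
e^{-2ET}\le\exp\left(\int\log\frac kh\;\psi^2\right)\le\int\frac kh\;\psi^2\le2E\varepsilon .
$$

This contradicts $\varepsilon<\varepsilon_0$. ∎

Starting from $A_0=\emptyset$, finitely many applications of Proposition 4 reach any $\lambda\in[0,T]$. Since $T$ is arbitrary, $A_\lambda=\emptyset$ for all $\lambda\ge0$. Theorem 1 now follows from the usual last step of the moving plane method, which does not use the sign of $f(0)$.

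**Lemma 5.** *Let $\Omega$ satisfy (2), let $f$ be locally Lipschitz, and let $u$ solve (1). If $A_\lambda=\emptyset$, then $u<u_\lambda$ in $\Sigma=\Omega\cap\{x_N<\lambda\}$, and $\partial_Nu>0$ on $\Omega\cap\{x_N=\lambda\}$.*

*Proof.* In $\Sigma$, the function $w=u_\lambda-u\ge0$ satisfies $\Delta w\le cw$, with $c\ge0$ bounded on bounded sets. From any point of $\Sigma$, descend vertically to the first point $p\in\partial\Omega$. By (2), the open vertical half-line above $p$ lies in $\Omega$, so $w(p)=u_\lambda(p)>0$. By continuity, $w$ does not vanish identically on any component of $\Sigma$. The strong maximum principle gives $w>0$ in $\Sigma$.

If $x\in\Omega$ and $x_N=\lambda$, then $w(x)=0$. Hopf's lemma in a small ball contained in $\Sigma$ and tangent to the plane at $x$ gives $-2\partial_Nu(x)=\partial_Nw(x)<0$. ∎

This completes the proof of Theorem 1.

## 4. The two cases with no sign condition on $f(0)$

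For completeness we recover [BFS, Theorem 1.7] on coercive epigraphs and [BFS, Theorem 1.10, restated there as Theorem 5.3] on nonincreasing $f$. Neither needs Lemma 3. The argument for (i) is that of Berestycki and Nirenberg [BN].

**Proposition 6.** *Let $\Omega$ satisfy (2) and let $u$ solve (1).*

- *(i) If every strip is bounded and $f$ is locally Lipschitz, then $\partial_Nu>0$.*
- *(ii) If $f:[0,\infty)\to\mathbb R$ is nonincreasing and $e^{-b|x|}u$ is bounded on every strip for every $b>0$, then $\partial_Nu\ge0$. The inequality is strict if $f$ is also locally Lipschitz.*

*Proof.* (i) Suppose that some $A_\mu$ is nonempty, and let $\lambda\ge0$ be the infimum of such $\mu$. By continuity of $u$, and because $A_0=\emptyset$, we have $A_\lambda=\emptyset$. Choose $\mu_j\downarrow\lambda$ with $A_{\mu_j}\ne\emptyset$. These sets lie in one bounded strip. By Lemma 5, each point with $x_N\ne\lambda$ belongs to only finitely many of them, so $|A_{\mu_j}|\to0$.

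Lemma 2, applied to $u-u_{\mu_j}$, gives $\phi_j\in\mathrm{Lip}_c(A_{\mu_j})$ with $\|\phi_j\|=1$ and $\|\nabla\phi_j\|$ bounded independently of $j$. This contradicts the Poincaré inequality $\|\phi_j\|\le C_N|A_{\mu_j}|^{1/N}\|\nabla\phi_j\|$ [GT, (7.44)]. So every $A_\mu$ is empty, and Lemma 5 applies.

(ii) Suppose that $A_\mu\ne\emptyset$. In $A_\mu$ we have $-\Delta(u-u_\mu)=f(u)-f(u_\mu)\le0$. Lemma 2, with $L=0$ and $b$ small, gives $\phi\in\mathrm{Lip}_c(A_\mu)$ with $\|\phi\|=1$ and $\|\nabla\phi\|<1/\mu$. But $A_\mu\subset\{0<x_N<\mu\}$, so $\|\phi\|\le\mu\|\nabla\phi\|$, a contradiction. Hence every $A_\mu$ is empty, which means that $u$ is nondecreasing in $x_N$. Lemma 5 gives the last assertion. ∎
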